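\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Sn}{\mathscr{S}_\N}
\newcommand{\wC}{\widetilde{\C}_\N}
\newcommand{\wE}{\widetilde{\E}_\N}
\newcommand{\ws}{\widetilde{\fs}_\N}
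\newcommand{\ol}{\overline}
\newcommand{\op}{\mathsf{op}}
\newcommand{\xto}{\xrightarrow}
\newcommand{\dto}[1]{\overset{#1}{\dashrightarrow}}
\newcommand{\cone}{\operatorname{\mathsf{Cone}}}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\setlength{\baselineskip}{15pt}
\title[A short proof of Ogawa's localization theorem]{A short proof of Ogawa's localization theorem for extension-closed subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ogawa proved that the localization of a triangulated category $\C$ at an extension-closed subcategory $\N$ is extriangulated, and determined when it is triangulated or abelian. We give a short proof of his theorem in full generality, which does not use the localization theorem of Nakaoka, Ogawa and Sakai. We regard extensions as morphisms of degree one. A single calculus of fractions then produces the localized category, its extension groups and its universal property, and the axioms are inherited from $\C$ as they are for a Verdier quotient.
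\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}
A triangulated category has triangulated quotients, constructed by Verdier \cite{Ver}. It also has abelian quotients, such as the heart of a $t$-structure \cite{BBD} and the quotient by a cluster-tilting subcategory \cite{KZ}. Working with the extriangulated categories of Nakaoka and Palu \cite{NP}, Ogawa \cite{Oga} showed that all of these come from one construction. The purpose of this article is to give a simpler proof of his result, which reads as follows.

\begin{mainthm}[Proposition~\ref{prop_relative}, Theorems~\ref{thm_main}, \ref{thm_tri}, \ref{thm_exact}]\label{thm_A}
Let $\C=(\C,\E,\fs)$ be a triangulated category, and $\N$ a full subcategory closed under extensions, direct summands and isomorphisms.
\begin{enumerate}
\item[\textnormal{(0)}] $\N$ determines a relative extriangulated structure $(\C,\E_\N,\fs_\N)$.
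\item[\textnormal{(1)}] $\N$ is thick in $(\C,\E_\N,\fs_\N)$, and there is an extriangulated localization
\[(Q,\mu)\colon(\C,\E_\N,\fs_\N)\to(\wC,\wE,\ws),\]
universal among the exact functors which annihilate $\N$.
\item[\textnormal{(2)}] The following are equivalent: $\N$ is thick in $(\C,\E,\fs)$; $\N$ is biresolving in $(\C,\E_\N,\fs_\N)$; $(\wC,\wE,\ws)$ is triangulated. If they hold, $(Q,\mu)$ is the Verdier quotient.
\item[\textnormal{(3)}] For functorially finite $\N$, the following are equivalent: $\cone(\N,\N)=\C$ in $(\C,\E,\fs)$; $\N$ is Serre in $(\C,\E_\N,\fs_\N)$; $(\wC,\wE,\ws)$ is abelian. If they hold, $Q\colon\C\to\wC$ is cohomological.
\end{enumerate}
\end{mainthm}

The original proof of (1) has two layers. In \cite{Oga}, four conditions (MR1)--(MR4) are verified for a class $\Sn$ of morphisms. The extriangulated structure is then supplied by the main theorem of \cite{NOS}, where the new extensions are fractions with two denominators, whose addition, functoriality and realization all have to be constructed. The generalization by Mochizuki and Ogawa \cite{MO} and the recent application to extended hearts \cite{MNO} are also set in the framework of \cite{NOS}.

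We replace both layers by one observation. Let $\G=\C\ltimes\E_\N$ be the category obtained from $\C$ by adjoining the $\E_\N$-extensions as morphisms of degree one. Then \emph{$\Sn$ is an Ore system of monic and epic morphisms in the ideal quotient $\G/[\N]$}, and the only new Ore condition is an instance of the axiom (ET4). The degree zero part of the category of fractions is $\wC$, the degree one part is $\wE$, and the universal property is that of a localization. Each extension now needs only one denominator, on whichever side we please. Consequently the axioms can be checked by clearing denominators and applying the same axioms in $\C$.

The other parts become shorter as well. For (0), we characterize deflations by a lifting property which is visibly stable under composition. Part (2) follows quickly from one-sided fractions, and for (3) we show directly that every monomorphism is an inflation. The conditions (MR1)--(MR4) are recovered afterwards (Corollary~\ref{cor_MR}).

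No result of \cite{Oga} or \cite{NOS} is used, but several ideas come from earlier work. Lemmas~\ref{lem_epi} and~\ref{lem_R}(2) are versions of \cite[Lem.~2.6, 2.12]{Oga}. The former has a precursor in \cite[Sect.~3]{BM}, and is closely related to the saturated ideals of \cite[Sect.~8]{Kra}. Inverting the monic and epic morphisms of $\C/[\N]$ goes back to \cite{BM}, and discarding the extensions annihilated by a denominator is a step in \cite{NOS}. Our definition of the new triangles imitates Verdier's. Finally, the implication (iii)$\Rightarrow$(ii) of Theorem~\ref{thm_tri}, Claim~\ref{claim_factor} and the implication (iv)$\Rightarrow$(i) of Theorem~\ref{thm_exact} follow the arguments of \cite{Oga}.

Section~1 states the standard facts on which we rely. Parts (0) and (1) are proved in Section~2, and parts (2) and (3) in Sections~3 and~4.

\subsection*{Notation and convention}
Categories are additive and, as in \cite{Oga}, skeletally small whenever they are localized. Subcategories are full, additive and closed under isomorphisms. We write $[\N]$ for the ideal of morphisms factoring through an object of $\N$, and $\ol f$ for the image of $f$ in $\ol\C:=\C/[\N]$. A morphism is \emph{regular} if it is monic and epic. The unqualified words \emph{triangle}, \emph{cone} and \emph{cocone} refer to the triangulation of $\C$.

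\section{Preliminary}

\subsection{Gabriel-Zisman localization}
We need the calculus of fractions only for regular denominators, for which the cancellation axioms hold trivially.

\begin{proposition}[{\cite[I.2, I.3]{GZ}}]\label{prop_GZ}
Let $\mathscr S$ be a class of regular morphisms in an additive category $\A$, containing the identities and closed under composition. Assume the following condition and its dual.
\begin{itemize}
\item[\textnormal{(Ore)}] If $s\in\mathscr S$ and a morphism $\alpha$ have the same target, then $\alpha s'=s\alpha'$ for some $s'\in\mathscr S$ and some $\alpha'$.
\end{itemize}
Then $\A[\mathscr S^{-1}]$ is additive, the functor $\A\to\A[\mathscr S^{-1}]$ is additive and faithful, and $\alpha\mapsto\alpha s^{-1}$ gives
\[\varinjlim_{(s\colon X'\to X)\in\mathscr S}\A(X',Y)\ \cong\ \A[\mathscr S^{-1}](X,Y).\]
Dually, every morphism has the form $s^{-1}\alpha$.
\end{proposition}

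\subsection{Homotopy pullbacks}
The octahedral axiom will mostly be used in the following form, or in the dual form for \emph{pushouts}.

\begin{lemma}[{\cite[Lem.~1.4.3, 1.4.4]{Nee}}]\label{lem_PB}
Let $A\xto{f}B\xto{g}C\xto{h}A[1]$ be a triangle and $c\colon C'\to C$ a morphism. Any triangle $A\xto{f'}B'\xto{g'}C'\xto{hc}A[1]$, called a \emph{pullback} along $c$, admits a morphism $(1,b,c)$ to the given one with the following properties.
\begin{enumerate}
\item[\textnormal{(1)}] The sequence $B'\xto{\binom{g'}{b}}C'\oplus B\xto{(-c\ \,g)}C$ extends to a triangle. In particular, the square $gb=cg'$ is a weak pullback.
\item[\textnormal{(2)}] For a triangle $K\to C'\xto{c}C\xto{k}K[1]$, there is a triangle $K\to B'\xto{b}B\xto{kg}K[1]$.
\end{enumerate}
\end{lemma}

\subsection{Extriangulated categories}\label{ssec_ET}
Let $\E\colon\A^\op\times\A\to\mathsf{Ab}$ be a biadditive functor. As for a ring and a bimodule, we form the \emph{trivial extension} $\A\ltimes\E$. It is the additive category with the same objects as $\A$ and with morphism groups $\A(X,Y)\oplus\E(X,Y)$, the two summands having degree $0$ and $1$. Its composition extends that of $\A$ by
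\[a\cdot\delta=a_*\delta,\qquad \delta\cdot c=c^*\delta,\qquad\delta\cdot\delta'=0.\]
A sequence $A\xto{f}B\xto{g}C\dto{\delta}$ with $\delta\in\E(C,A)$ is thus a cycle of three arrows in $\A\ltimes\E$. A \emph{morphism} of such sequences is a triple $(a,b,c)$ in $\A$ satisfying
\begin{equation}\label{eq_morphism}
bf=f'a,\qquad cg=g'b,\qquad a\cdot\delta=\delta'\cdot c.
\end{equation}
The following is \cite[Def.~2.12]{NP}, with (ET2), (ET3) and (ET3)$^\op$ regrouped as (E1) and (E2).

\begin{definition}
An \emph{extriangulated category} $(\A,\E,\fs)$ consists of $\A$ and $\E$ as above and a class of sequences, the \emph{$\fs$-triangles}, subject to the following axioms.
\begin{itemize}
\item[(E1)] Each $\delta$ occurs in an $\fs$-triangle, and the $\fs$-triangles in which it occurs form exactly one class under isomorphisms $(1,b,1)$. Split sequences with $\delta=0$ and direct sums of two $\fs$-triangles are $\fs$-triangles.
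\item[(E2)] Given two $\fs$-triangles, any two of $a,b,c$ which satisfy the equation of \eqref{eq_morphism} relating them can be completed to a morphism $(a,b,c)$.
\item[(ET4)] Given $\fs$-triangles $T=(A\xto{f}B\xto{f'}D\dto{\delta})$ and $T'=(B\xto{g}C\to F\dto{\delta'})$, there are $\fs$-triangles $T''=(A\xto{gf}C\to E\dto{\delta''})$ and $D\xto{d}E\xto{e}F\dto{f'\cdot\delta'}$ such that $(1,g,d)\colon T\to T''$ and $(f,1,e)\colon T''\to T'$ are morphisms. The dual (ET4)$^\op$ also holds.
\end{itemize}
For an $\fs$-triangle $(f,g,\delta)$, we call $(f,g)$ a \emph{conflation}, $f$ an \emph{inflation} and $g$ a \emph{deflation}.
\end{definition}

The class of $\fs$-triangles is closed under isomorphisms, and each $\fs$-triangle gives an exact sequence $\A(-,A)\to\A(-,B)\to\A(-,C)\to\E(-,A)$ and its dual \cite[Prop.~3.3, 3.7]{NP}. A triangulated category $\C$ is extriangulated with $\E(C,A)=\C(C,A[1])$, so that $a\cdot h=a[1]\circ h$ and $h\cdot c=hc$. We call $(\A,\E,\fs)$ \emph{triangulated} if it arises in this way. We call it \emph{exact} if inflations are monic and deflations are epic (see \cite[Cor.~3.18]{NP}), and \emph{abelian} if $\A$ is abelian and the conflations are its short exact sequences.

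A subcategory closed under direct summands is \emph{thick} if it satisfies $2$-out-of-$3$ for conflations. A thick subcategory is \emph{biresolving} if every object admits an inflation to, and a deflation from, an object of it. It is \emph{Serre} if it contains the end terms of every conflation whose middle term it contains.

In the present language, an \emph{exact functor} $(F,\phi)\colon(\A,\E,\fs)\to(\D,\F,\ft)$ is an additive degree-preserving functor $\A\ltimes\E\to\D\ltimes\F$ which sends $\fs$-triangles to $\ft$-triangles. Here $F$ and $\phi$ are its parts of degree $0$ and $1$. A \emph{natural transformation of exact functors} is a natural transformation of such functors with components of degree $0$.

\begin{proposition}[{\cite[Prop.~3.16]{HLN}}]\label{prop_HLN}
Let $(\A,\E,\fs)$ be extriangulated. For an additive subfunctor $\F\subseteq\E$, the following are equivalent: $(\A,\F,\fs|_\F)$ is extriangulated; $\fs|_\F$-inflations are closed under composition; $\fs|_\F$-deflations are closed under composition. Such an $\F$ is called \emph{closed}.
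\end{proposition}

\section{Localization with respect to extension-closed subcategories}
From now on, $\C$ and $\N$ are as in Theorem~\ref{thm_A}. The letters $N,N',N_0,N_1$ always denote objects of $\N$. As $\N$ is closed under direct summands, an object is zero in $\ol\C$ exactly when it lies in $\N$.

\subsection{A relative structure}
Following \cite{Oga}, we put
\begin{align*}
\E^L_\N(C,A)&=\{h\colon C\to A[1]\mid (hx)[-1]\in[\N]\text{ for all }x\colon N\to C\},\\
\E^R_\N(C,A)&=\{h\colon C\to A[1]\mid y[1]\circ h\in[\N]\text{ for all }y\colon A\to N\},
\end{align*}
and $\E_\N=\E^L_\N\cap\E^R_\N$. These are additive subfunctors of $\E$, since $[\N]$ is an ideal. Passing to $\C^\op$ interchanges the first two. We denote by $\fs_\N$ the restriction of $\fs$ to $\E_\N$.

\begin{proposition}\label{prop_relative}
The subfunctors $\E^L_\N$, $\E^R_\N$ and $\E_\N$ are closed, and $\N$ is thick in $(\C,\E_\N,\fs_\N)$.
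\end{proposition}

We first prove three lemmas, which will serve throughout the article.

\begin{lemma}\label{lem_epi}
For a triangle $A\xto{f}B\xto{g}C\xto{h}A[1]$, the morphism $\ol g$ is epic if and only if $h\in[\N]$, and monic if and only if $f\in[\N]$.
\end{lemma}
\begin{proof}
By duality we treat the first assertion. If $\ol g$ is epic, then $hg=0$ gives $\ol h=0$. Conversely, suppose that $h$ factors through $v\colon N\to A[1]$, and let $x\colon C\to X$ be such that $xg$ factors through $u\colon B\to N'$. Push out the rotated triangle $B\to C\to A[1]\to B[1]$ along $u$. We get a triangle $N'\to P\xto{p}A[1]\to N'[1]$ and a morphism $c\colon C\to P$ with $pc=h$, and $x$ factors through $c$ by the weak pushout property. Now pull this triangle back along $v$ to get $N'\to M\to N\to N'[1]$, so that $M\in\N$. Since $pc$ factors through $v$, the morphism $c$ factors through the weak pullback $M$. Hence $\ol x=0$.
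\end{proof}

\begin{definition}
Let $\Sn$ be the class of morphisms $s$ such that $\ol s$ is regular. Let $\L$ (resp.\ $\R$) consist of the morphisms in $\Sn$ whose cone (resp.\ cocone) lies in $\N$. An extension $h\in\E(C,A)$ is \emph{negligible} if it has a factorization $C\to N\to N'[1]\to A[1]$.
\end{definition}

By Lemma~\ref{lem_epi}, we have $r\in\R$ if and only if there is a triangle
\begin{equation}\label{eq_R}
N\to B\xto{r}C\xto{k}N[1]\qquad\text{with }k\in[\N].
\end{equation}
For $M\in\N$, any inclusion $X\to X\oplus M$ will be denoted by $\iota$ and any projection $X\oplus M\to X$ by $\pi$. We have $\iota\in\L$ and $\pi\in\R$, and these morphisms are mutually inverse in $\ol\C$.

\begin{lemma}\label{lem_R}
The following assertions and their duals hold.
\begin{enumerate}
\item[\textnormal{(1)}] $\R$ is closed under composition. If $r\in\R$ and $x$ have the same target, then $xr'=rx'$ for some $r'\in\R$ and some $x'$.
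\item[\textnormal{(2)}] Each $s\in\Sn$ can be written as $s=\pi l$ with $l\in\L$, and as $s=r\iota$ with $r\in\R$.
\item[\textnormal{(3)}] An extension $h$ is negligible if and only if $hr=0$ for some $r\in\R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Regular morphisms compose, and the cocone of a composite is an extension of the two cocones. For the second assertion, pull back \eqref{eq_R} along $x$.

(2) Take a triangle $A\xto{f}B\xto{s}C\xto{h}A[1]$. By Lemma~\ref{lem_epi}, $f\in[\N]$ and $h$ factors through some $v\colon N\to A[1]$. So this triangle is a pullback of a triangle $A\xto{f_0}M\to N\xto{v}A[1]$. Lemma~\ref{lem_PB} gives $b\colon B\to M$ such that $f_0=bf$ and $l:=\binom{s}{b}$ has cone $N$. As $f_0\in[\N]$, the morphism $M\to N$ is monic in $\ol\C$, whence $M\in\N$. Thus $l\in\L$ and $s=\pi l$. The other factorization is dual.

(3) In \eqref{eq_R}, we have $hr=0$ if and only if $h$ factors through $k$.
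\end{proof}

\begin{lemma}\label{lem_lift}
For a triangle $A\to B\xto{g}C\xto{h}A[1]$, we have $h\in\E^L_\N(C,A)$ if and only if $g$ has the following property.
\begin{itemize}
\item[$(*)$] For each $x\colon X\to C$ in $[\N]$, there are $r\in\R$ and $w\in[\N]$ with $xr=gw$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $h\in\E^L_\N(C,A)$ and write $x$ as $X\xto{u}N\xto{v}C$. Then $hv$ is negligible, so $hvp=0$ for some $p\in\R$, and therefore $vp=gz$ for some $z$. The source of $p$ lies in $\N$ by extension-closedness. Choosing $r\in\R$ with $ur=pu'$, we get $xr=g(zu')$ and $zu'\in[\N]$. Conversely, $(*)$ gives $hxr=0$. Hence $hx$ is negligible, and in particular $(hx)[-1]\in[\N]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_relative}]
Property $(*)$ is stable under composition: $xr=gw$ and $wr'=g'w'$ give $x(rr')=(gg')w'$. So $\E^L_\N$ is closed by Proposition~\ref{prop_HLN}, and dually so is $\E^R_\N$. A morphism is a deflation for $\E_\N$ exactly when it is one for both $\E^L_\N$ and $\E^R_\N$, so $\E_\N$ is closed too.

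The definition of $\E_\N$ shows at once that
\begin{equation}\label{eq_EN}
\E_\N(C,N)=\{h\mid h\in[\N]\},\qquad\E_\N(N,A)=\{h\mid h[-1]\in[\N]\}.
\end{equation}
Thus, in an $\fs_\N$-conflation $N\to B\xto{g}C$, the morphism $\ol g$ is epic, and $B\in\N$ forces $C\in\N$. Together with the dual statement and extension-closedness, this shows that $\N$ is thick.
\end{proof}

By \eqref{eq_R} and \eqref{eq_EN}, $\R$ is the class of $\fs_\N$-deflations with cocone in $\N$. Dually, $\L$ is the class of $\fs_\N$-inflations with cone in $\N$. They generate $\Sn$ under composition by Lemma~\ref{lem_R}(2). So our three classes are those of \cite{Oga}.

\subsection{A graded calculus of fractions}
Put $\G=\C\ltimes\E_\N$, and let $\ol\G$ be its quotient by the ideal of morphisms which factor in $\G$ through an object of $\N$. By \eqref{eq_EN}, the degree one part of this ideal consists precisely of the negligible extensions. Hence
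\[\ol\G(X,Y)=\ol\C(X,Y)\oplus\bigl(\E_\N(X,Y)/\{\text{negligible extensions}\}\bigr).\]

\begin{proposition}\label{prop_Ore}
The image of $\Sn$ satisfies the hypotheses of Proposition~\ref{prop_GZ}, both in $\ol\C$ and in $\ol\G$.
\end{proposition}
\begin{proof}
Clearly $\Sn$ contains the identities and is closed under composition. By duality, it suffices to show that each $s\in\Sn$ is epic and satisfies (Ore). We may treat the two homogeneous components of a morphism one after the other. Since $\iota$ and $\pi$ are invertible in $\ol\C$, Lemma~\ref{lem_R}(2) allows us to assume $s\in\R$ or $s\in\L$, as we prefer.

In degree $0$, the morphism $s$ is epic by definition, and (Ore) is Lemma~\ref{lem_R}(1).

Let $h$ have degree $1$. If $s\in\R$ and $hs$ is negligible, then $hsr=0$ for some $r\in\R$. As $sr\in\R$, the extension $h$ is negligible. So $s$ is epic. For (Ore), let $s\colon A'\to A$ be in $\L$ and $h\in\E_\N(C,A)$. Apply (ET4) to $\fs_\N$-triangles $A'\xto{s}A\to N\dashrightarrow$ and $A\to B\to C\dto{h}$. It yields $h'\in\E_\N(C',A')$ and an $\fs_\N$-conflation $N\to C'\xto{r}C$ with $s\cdot h'=h\cdot r$. Here $r\in\R$, as required.
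\end{proof}

Let $\widetilde\G$ be the resulting category of fractions of $\ol\G$. The denominators are monic of degree $0$, so the transition maps of the colimit in Proposition~\ref{prop_GZ} preserve degrees. Thus the morphism groups of $\widetilde\G$ split into parts of degree $0$ and $1$. Composition adds degrees, because $\alpha'$ has the same degree as $\alpha$ in (Ore). In other words,
\[\widetilde\G=\wC\ltimes\wE,\]
where $\wC$ is the category of fractions of $\ol\C$, and the degree one part $\wE$ is a biadditive functor on $\wC$. We write $(Q,\mu)\colon\G\to\widetilde\G$ for the canonical functor.

In fact $\widetilde\G=\G[\Sn^{-1}]$ and $\wC=\C[\Sn^{-1}]$. Indeed, a functor inverting $\pi\colon X\oplus N\to X$ identifies its sections $\binom10$ and $\binom1u$. It therefore identifies $f=(f\ v)\binom10$ with $f+vu=(f\ v)\binom1u$, and so factors through the ideal quotient.

\begin{corollary}\label{cor_fraction}
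The following assertions hold.
\begin{enumerate}
\item[\textnormal{(1)}] Every morphism of $\wC$ can be written as $Q(f)Q(r)^{-1}$ and as $Q(l)^{-1}Q(f')$, and every $\wE$-extension as $\mu(h)\cdot Q(r)^{-1}$ and as $Q(l)^{-1}\cdot\mu(h')$, with $r\in\R$ and $l\in\L$.
\item[\textnormal{(2)}] $Q(f)=0$ if and only if $f\in[\N]$, and $\mu(h)=0$ if and only if $h$ is negligible. In particular, $\Ker Q=\N$.
\item[\textnormal{(3)}] $Q(f)$ is monic (resp.\ epic) if and only if $\ol f$ is. It is invertible if and only if $f\in\Sn$.
\end{enumerate}
\end{corollary}
\begin{proof}
Assertion (1) follows from Lemma~\ref{lem_R}(2), and (2) says that $\ol\G\to\widetilde\G$ is faithful. By (1) and (2), $Q(f)$ is monic if and only if $fx\in[\N]$ implies $x\in[\N]$. This and its dual give (3).
\end{proof}

\subsection{The extriangulated structure}
For an $\fs_\N$-triangle $T=(f,g,h)$, put $QT=(Qf,Qg,\mu h)$. We define the \emph{$\ws$-triangles} to be the sequences in $\widetilde\G$ which are isomorphic to some $QT$.

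\begin{theorem}\label{thm_main}
The triple $(\wC,\wE,\ws)$ is an extriangulated category, and $(Q,\mu)$ is an exact functor. For an exact functor $(F,\phi)\colon(\C,\E_\N,\fs_\N)\to(\D,\F,\ft)$, we have $\N\subseteq\Ker F$ if and only if $F$ inverts $\Sn$. In this case $(F,\phi)=(\widetilde F,\widetilde\phi)\circ(Q,\mu)$ for a unique exact functor $(\widetilde F,\widetilde\phi)$. Natural transformations between such exact functors also factor uniquely through $(Q,\mu)$.
\end{theorem}

The next lemma lets us clear denominators.

\begin{lemma}\label{lem_replace}
Let $T=(A\xto{f}B\xto{g}C\dto{h})$ be an $\fs_\N$-triangle. Any $r\in\R$ with target $B$ or $C$ is the corresponding component of a morphism of $\fs_\N$-triangles $T_1\to T$ whose components all lie in $\R$. Dually, any $l\in\L$ with source $A$ or $B$ extends to a morphism $T\to T_1$ with components in $\L$.
\end{lemma}
\begin{proof}
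If $r$ has target $C$, pull back $T$ along $r$. This gives $(1,b,r)\colon T_1\to T$, and $b\in\R$ by Lemma~\ref{lem_PB}(2) and \eqref{eq_R}. If $r$ has target $B$ and cocone $N$, apply (ET4)$^\op$ to the $\fs_\N$-deflations $r$ and $g$. This gives $(a,r,1)\colon T_1\to T$, where $a$ is an $\fs_\N$-deflation with cocone $N$.
\end{proof}

Since $QT_1\cong QT$, we may replace $T$ by $T_1$ in any question about $QT$. We call this \emph{modifying $T$ along $r$} (or $l$).

\begin{proof}[Proof of Theorem~\ref{thm_main}]
(E2): We may assume that the two sequences are $QT$ and $QT'$, with $T=(f,g,h)$ and $T'=(f',g',h')$. Suppose that a given second or third component is written as $Q(x)Q(r)^{-1}$. Modifying $T$ along $r$ turns it into $Q(x)$. Similarly, the denominator of a given first component is cleared by modifying $T'$ along a morphism in $\L$. A component which comes from $\C$ still does so after a modification. We may therefore assume that both given components come from $\C$. It remains to make their square commute in $\C$, for then (E2) in $\C$ provides the missing component.
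\begin{itemize}
\item[-] Let $Qa$ and $Qc$ be given. Then $a\cdot h-h'\cdot c$ is negligible, so it is annihilated by some $r\in\R$. After modifying $T$ along $r$, the square commutes.
\item[-] Let $Qb$ and $Qc$ be given. Then $g'b-cg\in[\N]$, and Lemma~\ref{lem_lift} gives $r\in\R$ and $w\in[\N]$ with $(g'b-cg)r=g'w$, that is, $g'(br-w)=cgr$. Modify $T$ along $r$, and represent the new second component $Q(br)$ by $br-w$. Then the square commutes.
\end{itemize}
The case of $Qa$ and $Qb$ is dual to the last one.

(E1): Write an extension as $\delta=\mu(h)\cdot Q(r)^{-1}$, and take an $\fs_\N$-triangle $T=(f,g,h)$. Then $(Qf,Q(rg),\delta)$ is isomorphic to $QT$, so it is an $\ws$-triangle. By (E2), two $\ws$-triangles with the same $\delta$ admit morphisms of the form $(1,b,1)$ in both directions. For uniqueness it thus suffices to show that any endomorphism $(1,e,1)$ of an $\ws$-triangle $A\xto{\alpha}B\xto{\beta}C\dto{\delta}$ is invertible. We have $\beta(1-e)=0$, so (E2) with source $B\xto{1}B\to0\dashrightarrow$ gives $1-e=\alpha\gamma$ for some $\gamma$. Hence $(1-e)^2=(1-e)\alpha\gamma=0$, and $e$ is invertible. The conditions on split sequences and direct sums hold because $(Q,\mu)$ is additive.

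(ET4): This axiom is invariant under isomorphisms of the given pair. So we may start from $QT$ and $QT'$, glued by an isomorphism $\beta$ from the second term of $QT$ to the first term of $QT'$. By Corollary~\ref{cor_fraction}, $\beta=Q(l')^{-1}Q(s)$ with $l'\in\L$ and $s\in\Sn$. Writing $s=\pi l$ with $l\in\L$, we get $\beta=Q(\iota l')^{-1}Q(l)$. Modify $T$ along $l$ and $T'$ along $\iota l'$. Then $\beta$ becomes an identity, so (ET4) in $(\C,\E_\N,\fs_\N)$ applies to $T$ and $T'$. The image of the resulting diagram is the one required. The axiom (ET4)$^\op$ is dual.

The functor $(Q,\mu)$ is exact by definition. If $F$ inverts $\Sn$, it inverts $0\to N$, so $\N\subseteq\Ker F$. Conversely, if $\N\subseteq\Ker F$, then $F$ inverts $\L$ and $\R$ by the exact sequences of Subsection~\ref{ssec_ET}, and hence inverts $\Sn$. In this case $(F,\phi)\colon\G\to\D\ltimes\F$ factors uniquely through $\widetilde\G=\G[\Sn^{-1}]$, and so do natural transformations. The induced functor is additive and preserves degrees by the description of morphisms as fractions. It is exact because it sends each $QT$ to a $\ft$-triangle.
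\end{proof}

The universal property identifies our structure with that of \cite[Thm.~2.20]{Oga}. That theorem also records the conditions (MR1)--(MR4), which we can now read off. They will not be needed later.

\begin{corollary}\label{cor_MR}
The following assertions hold.
\begin{itemize}
\item[\textnormal{(MR1)}] $\Sn$ satisfies $2$-out-of-$3$ for composition.
\item[\textnormal{(MR2)}] Its image in $\ol\C$ is a multiplicative system.
\item[\textnormal{(MR3)}] If $(a,b,c)$ is a morphism of $\fs_\N$-triangles with $a,c\in\Sn$, then $b\in\Sn$.
\item[\textnormal{(MR4)}] The morphisms $vxu$, with $x$ an $\fs_\N$-inflation and $u,v\in\Sn$, are closed under composition. The dual statement also holds.
\end{itemize}
\end{corollary}
\begin{proof}
(MR1) follows from Corollary~\ref{cor_fraction}(3), and (MR2) from Proposition~\ref{prop_Ore}. In (MR3), the isomorphisms $Qa$ and $Qc$ identify the two extensions, so $Qb$ is invertible by the proof of (E1). For (MR4), let $x,x'$ be inflations and $s=\pi l\in\Sn$. Then $x'sx=\pi\circ(x'\oplus1_M)lx$, and $(x'\oplus1_M)lx$ is an inflation.
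\end{proof}

\section{Triangulated localizations}
This section proves part (2) of Theorem~\ref{thm_A}.

\begin{theorem}\label{thm_tri}
The following conditions are equivalent.
\begin{enumerate}
\item[\textnormal{(i)}] $(\wC,\wE,\ws)$ is triangulated.
\item[\textnormal{(ii)}] $\N$ is thick in $(\C,\E,\fs)$.
\item[\textnormal{(iii)}] $\N$ is biresolving in $(\C,\E_\N,\fs_\N)$.
\end{enumerate}
If they hold, then $\E_\N=\E$ and $(Q,\mu)$ is the Verdier quotient.
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (iii): For $C\in\C$, there is an $\ws$-triangle $QA\to0\to QC\dto{\delta}$. Write $\delta=Q(l)^{-1}\cdot\mu(h)$ and take an $\fs_\N$-triangle $A'\to B\to C\dto{h}$. By the uniqueness in (E1), $QB=0$. So $B\to C$ is a deflation with $B\in\N$. The inflation is obtained dually.

(iii) $\Rightarrow$ (ii): Given $N$, take an $\fs_\N$-conflation $A\to N'\to N[1]$. The rotated triangle $N\to A\to N'\to N[1]$ shows $A\in\N$, so $N[1]\in\N$ by Proposition~\ref{prop_relative}. Dually, $N[-1]\in\N$.

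(ii) $\Rightarrow$ (i): Since $\N=\N[1]$, we have $\E_\N=\E$, the negligible extensions are those in $[\N]$, and $\L=\R=\Sn$ is the class of morphisms with cone in $\N$. Hence $\wC$ is the underlying category of the Verdier quotient $\C/\N$. By Theorem~\ref{thm_main}, the Verdier functor induces an exact functor $(\mathrm{id},\widetilde\phi)\colon\wC\to\C/\N$, where
\[\widetilde\phi\colon\wE(C,A)\to\wC(C,A[1]),\qquad\mu(h)\cdot Q(r)^{-1}\mapsto Q(h)Q(r)^{-1}.\]
This map is bijective by Corollary~\ref{cor_fraction}(1) and (2), so the two structures agree.
\end{proof}

\section{Exact localizations}
It remains to prove part (3). The condition $\cone(\N,\N)=\C$ means that every $X\in\C$ admits a morphism $N_0\to X$ with cocone in $\N$. Applying this to $X[1]$ and rotating, we see that it is equivalent to the dual condition: every $X$ admits a morphism $X\to N$ with cone in $\N$.

\begin{theorem}\label{thm_exact}
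Consider the following conditions.
\begin{enumerate}
\item[\textnormal{(i)}] $\cone(\N,\N)=\C$.
\item[\textnormal{(ii)}] $(\wC,\wE,\ws)$ is abelian.
\item[\textnormal{(iii)}] $(\wC,\wE,\ws)$ is exact.
\item[\textnormal{(iv)}] $\N$ is Serre in $(\C,\E_\N,\fs_\N)$.
\end{enumerate}
Then \textnormal{(i)} $\Rightarrow$ \textnormal{(ii)} $\Rightarrow$ \textnormal{(iii)} $\Rightarrow$ \textnormal{(iv)}, and \textnormal{(ii)} implies that $Q\colon\C\to\wC$ is cohomological. If $\N$ is functorially finite, the four conditions are equivalent.
\end{theorem}

We split the first implication into three claims, in each of which (i) is assumed.

\begin{claim}\label{claim_conf}
A triangle $A\xto{f}B\xto{g}C\xto{h}A[1]$ is an $\fs_\N$-triangle if and only if $\ol f$ is monic and $\ol g$ is epic.
\end{claim}
\begin{proof}
By Lemma~\ref{lem_epi}, the latter condition means $h[-1],h\in[\N]$, which clearly implies $h\in\E_\N(C,A)$. Conversely, let $h\in\E_\N(C,A)$, and take $x\colon N_0\to C$ with cocone $N_1$. Then $x[-1]$ has cone $N_1$, so it is epic in $\ol\C$. Thus $(hx)[-1]\in[\N]$ gives $h[-1]\in[\N]$. Dually, $h\in[\N]$.
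\end{proof}

\begin{claim}\label{claim_mono}
The $\ws$-inflations are the monomorphisms of $\wC$, and the $\ws$-deflations are its epimorphisms.
\end{claim}
\begin{proof}
Inflations are monic by Claim~\ref{claim_conf} and Corollary~\ref{cor_fraction}(3). Conversely, a monomorphism is isomorphic to some $Qf$, where $f\colon A\to B$ is monic in $\ol\C$. Take $y\colon A\to N$ with cone $N'$, and a triangle
\[A\xto{\binom{f}{y}}B\oplus N\to C\xto{h}A[1].\]
As $y[1]\circ h=0$, the morphism $h$ factors through $N'$. By Lemma~\ref{lem_epi} and Claim~\ref{claim_conf} this is an $\fs_\N$-triangle, so $Qf\cong Q\binom{f}{y}$ is an inflation. The assertion on deflations is dual.
\end{proof}

\begin{claim}\label{claim_factor}
Every morphism of $\wC$ is an epimorphism followed by a monomorphism.
\end{claim}
\begin{proof}
It suffices to consider $Qf$. Take a triangle $A\xto{f}B\to C\to A[1]$, and pull it back along a morphism $N_0\to C$ with cocone $N_1$. By Lemma~\ref{lem_PB}, we get $f=bf'$, where $f'$ has cone $N_0$ and $b$ has cocone $N_1$. So $Qf'$ is epic and $Qb$ is monic.
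\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_exact}]
(i) $\Rightarrow$ (ii): By Claim~\ref{claim_mono}, conflations are kernel-cokernel pairs, every monomorphism begins a conflation, and every epimorphism ends one. By Claim~\ref{claim_factor}, every morphism then has a kernel and a cokernel. Hence $\wC$ is abelian, and its short exact sequences are the conflations.

(ii) $\Rightarrow$ (iii) is trivial.

(iii) $\Rightarrow$ (iv): For an $\fs_\N$-conflation $A\to N\to C$, the morphism $QA\to0$ is monic and $0\to QC$ is epic. So $A,C\in\Ker Q=\N$.

(iv) $\Rightarrow$ (i), for functorially finite $\N$: Complete a right $\N$-approximation of $C\in\C$ to a triangle $A\xto{f}N\to C\xto{h}A[1]$. Take a left $\N$-approximation $y\colon A\to N'$ and a triangle
\[A\xto{\binom{f}{y}}N\oplus N'\to P\xto{k}A[1].\]
Since $f[1]\circ k=0$, the morphism $k$ factors through $h$, so $kx=0$ for all $x\colon N_0\to P$. Since $y[1]\circ k=0$, we have $z[1]\circ k=0$ for all $z\colon A\to N_0$. Hence $k\in\E_\N(P,A)$. Now (iv) gives $A\in\N$, that is, $C\in\cone(\N,\N)$.

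Finally, assume (ii), and let $A\xto{f}B\xto{g}C\to A[1]$ be any triangle. By Corollary~\ref{cor_fraction}, $Qg$ has a kernel of the form $Qx$ with $x\colon X\to B$, and $gx$ factors through some $u\colon X\to N$. Take a triangle $X'\xto{e}X\xto{u}N\to X'[1]$. Then $Qe$ is epic, and $xe$ factors through $f$ because $gxe=0$. Therefore
\[\Ker Qg=\Im Q(xe)\subseteq\Im Qf\subseteq\Ker Qg,\]
and $Q$ is cohomological.
\end{proof}

\end{document}
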